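\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Rank two intersection numbers by induction on the genus]
{The intersection numbers of the moduli space of rank two bundles,
by induction on the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bernoulli number formula for the top
intersections on the moduli space of stable rank $2$ bundles with fixed odd
determinant. An explicit cycle reduces all of these numbers but one to lower
genus. A dimension count on the Hecke correspondence gives the remaining one.
\end{abstract}

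\maketitle

We prove by induction on the genus the formula for the intersection numbers
on the moduli space of rank $2$ bundles of odd degree over a curve. The
formula has many proofs. Thaddeus \cite{T} extracted it from the Verlinde
formula, Donaldson \cite{D} used gluing, and Zagier \cite{Z} worked out the
structure of the cohomology ring. It also follows by differentiating Witten's
formula for symplectic volumes \cite{Wi,L}, by nonabelian localization
\cite{JK}, by virtual localization on a Quot scheme \cite{MO}, and by
wall-crossing \cite{ST,Bu}. The argument below needs none of these tools. The
only integrals we evaluate directly are the degrees of two classes, one on a
sphere and one on a real $2$-torus.

Let $C$ be a smooth complex projective curve of genus $g\geq 1$, with a base
point $p$ and point class $\omega\in H^2(C)$. Stable rank $2$ bundles on $C$
with a given determinant of odd degree form a smooth connected projective
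variety $\N_g$ of dimension $3g-3$. After twisting by a line bundle, we may
take the determinant to be $\mathcal O(p)$. Choose a universal bundle $\V$ on
$\N_g\times C$, and let $\V_p$ be its restriction to $\N_g\times\{p\}$.
Newstead's classes, which are unaffected by twisting, are
$$\alpha=\tfrac12\,c_2(\End\V)/[C]\in H^2(\N_g),\qquad
\beta=-c_2(\End\V_p)\in H^4(\N_g).$$
Cohomology has rational coefficients, and the slant product $/[C]$ takes the
coefficient of $\omega$ in the K\"unneth decomposition.

\begin{theorem}[\cite{T,D,Z,JK}]\label{main}
For all $m,n\geq 0$ with $m+2n=3g-3$,
$$\int_{\N_g}\alpha^m\beta^n=(-1)^g\,2^{2g-2}\,\frac{m!}{(m-g+1)!}\,
(2^{m-g+1}-2)\,B_{m-g+1},$$
where the right hand side is read as $0$ if $m<g-1$.
\end{theorem}

The Bernoulli numbers enter through the expansion
$$\frac{t}{\sinh t}=\sum_{k\geq 0}b_k\,t^{2k},\qquad
b_k=-\frac{2^{2k}-2}{(2k)!}\,B_{2k}.$$
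Put $b_k=0$ for $k<0$. Since $m-g+1=2(g-1-n)$, it suffices to show that
\begin{equation}\label{goal}
I_g(n):=\int_{\N_g}e^{\alpha}\beta^n=(-4)^{g-1}\,b_{g-1-n}
\qquad\text{for all } n\geq 0.
\end{equation}

We work on the projective line bundle $\PP_g$ in the diagram below. The left
arrow expresses the numbers $I_g(n)$ with $n\geq1$ in terms of genus $g-1$.
The right arrow maps $\PP_g$ to a variety of smaller dimension, and this
forces a linear relation which determines $I_g(0)$.
$$\xymatrix{
\PP_{g-1}\times T^2\ \ar@{^{(}->}[r] & \PP_g\ar[r]^{f}\ar[d]^{\pi}
& \mathcal S_g\\ & \N_g & }$$

Both arrows are known. Cycles defined by diagonal holonomy, and the
recursions in the genus which they give, are due to Weitsman \cite{We}.
Jeffrey and Weitsman \cite{JW} used such cycles to prove differential
equations for symplectic volumes. These two papers are the closest to ours,
and Lemma \ref{handle} is a form of their recursion. The removal of a handle
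also appears in \cite{T}, for the odd cohomology classes. The right arrow is
the Hecke correspondence of Narasimhan and Ramanan \cite{NR}, along which
Bertram and Szenes \cite{BS} pulled back the theta bundle. Mukai \cite{M}
computes intersections on $\PP_g$ from Theorem \ref{main} and the Bernoulli
recurrence; we argue in the opposite direction. Szenes and Trapeznikova
\cite{ST} combine Hecke correspondences with wall-crossing, which in rank $2$
requires a second marked point. Our contribution is the observation that the
genus recursion, even with an undetermined sign, and the vanishing of one
power of the theta class already imply the whole theorem. We prove both in
full.

We now describe the spaces involved, and state the foundational facts that we
take from the literature.

\begin{itemize}
\item Let $G=SU(2)$, with diagonal torus $T$, and set
$$\mu_g:G^{2g}\to G,\quad
\mu_g(X_1,Y_1,\ldots,X_g,Y_g)=\prod_{i=1}^g[X_i,Y_i],
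\qquad R_g=\mu_g^{-1}(-1).$$
The element $-1$ is a regular value of $\mu_g$, and $G/\{\pm1\}$ acts freely
on $R_g$ by conjugation. Standard generators of $\pi_1(C,p)$ turn each point
of $R_g$ into a representation $\pi_1(C,p)\to G/\{\pm1\}$. The theorem of
Narasimhan and Seshadri \cite{NS} gives a diffeomorphism $\N_g\cong R_g/G$.
Under it, $\PP(\V)$ and $\End\V$ become the tautological families of flat
bundles
\begin{equation}\label{flat}
(R_g\times\widetilde C\times \Phi)\,/\,(G\times\pi_1(C,p)),
\end{equation}
with fibers $\Phi=\PP^1$ and $\Phi=\End\CC^2$ respectively, where
$\widetilde C$ is the universal cover. See \cite[\S9]{AB}, or
\cite[\S5]{HT} with zero Higgs field. For $g=1$, both $\N_1$ and $R_1/G$ are
a point. For $g\geq2$, the class $\alpha$ is ample \cite{R}.
\smallskip

\item $\PP_g=\PP(\V_p)$ is the bundle of lines in $\V_p$. It is connected,
of dimension $3g-2$. We write
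$$0\to S\to\pi^{\star}\V_p\to Q\to0$$
for the tautological sequence, and $L=S^{\vee}\otimes Q$ for the tangent
bundle along the fibers of $\pi$. By \eqref{flat} and $\PP^1=G/T$,
\begin{equation}\label{model}
\PP_g=R_g/T,\qquad L=(R_g\times\CC)/T,
\end{equation}
where $T$ acts on $\CC$ as it acts, by conjugation, on the lower left entry
of a matrix.
\smallskip

\item $\mathcal S_g$ is the coarse moduli space of semistable rank $2$
bundles on $C$ with trivial determinant. For $g\geq2$ it is a projective
variety of dimension $3g-3$ \cite{S}. Fix a line bundle $F$ of degree $g-1$
on $C$. By \cite{DN}, there is a line bundle $\Theta$ on $\mathcal S_g$ with
the following property. If $\E\to U\times C$ is a family of such bundles over
a variety $U$, with classifying morphism $f:U\to\mathcal S_g$, then
\begin{equation}\label{theta}
f^{\star}\Theta\cong
\big(\det R\,\mathrm{pr}_{U\star}(\E\otimes F)\big)^{-1}.
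\end{equation}
\end{itemize}

Let $u=c_1(L)$, and omit $\pi^{\star}$ from the notation. On $\PP_g$, the
Chern roots of $\End\V_p$ are $0,0,u,-u$, so that $\beta=u^2$. As $u$ has
degree $2$ on the fibers of $\pi$, we obtain
\begin{equation}\label{push}
\int_{\PP_g}e^{\alpha}u^{2n}=0,\qquad
\int_{\PP_g}e^{\alpha}u^{2n+1}=2I_g(n).
\end{equation}

We can now prove \eqref{goal}. It holds for $g=1$, because $\N_1$ is a point.
Let $g\geq2$, and assume \eqref{goal} for curves of genus $g-1$. Lemma
\ref{handle} below then provides a sign $\varepsilon=\pm1$, independent of
$n$, such that
\begin{equation}\label{signed}
I_g(n)=\varepsilon\,(-4)^{g-1}\,b_{g-1-n}
\end{equation}
for all $n\geq1$. Next, we have
$$\sum_{n\geq0}\frac{I_g(n)}{(2n+1)!}=0,\qquad
\sum_{n\geq0}\frac{b_{g-1-n}}{(2n+1)!}=0.$$
Indeed, the first sum is $\frac12\int_{\PP_g}e^{\alpha+u}$ by \eqref{push},
and this vanishes by Lemma \ref{hecke} below. The second sum is the
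coefficient of $t^{2g-2}$ in
$$\frac{\sinh t}{t}\cdot\frac{t}{\sinh t}=1.$$
Comparing the two sums, we see that \eqref{signed} holds for $n=0$ too.
Finally, $I_g(0)>0$ because $\alpha$ is ample, while $(-1)^{g-1}b_{g-1}>0$
because it is the coefficient of $t^{2g-2}$ in
$$\frac{t}{\sin t}=\prod_{j\geq1}\Big(1-\frac{t^2}{\pi^2j^2}\Big)^{-1}.$$
Hence $\varepsilon=1$. This proves \eqref{goal}, and with it Theorem
\ref{main}, once the two lemmas are established.

\begin{lemma}\label{handle}
For $g\geq2$ and $n\geq0$ we have $I_g(n+1)=\pm4\,I_{g-1}(n)$, with a sign
which does not depend on $n$.
\end{lemma}

\begin{proof}
By \eqref{model}, the lower left entries of $X_g$ and $Y_g$ define a smooth
section of $L\oplus L$ over $\PP_g$. It vanishes exactly when $X_g,Y_g\in T$.
In that case $[X_g,Y_g]=1$, so the zero locus is
$$Z=(R_{g-1}\times T^2)/T=\PP_{g-1}\times T^2.$$

The section is transverse to zero. To see this, write
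$\mu_g=\mu_{g-1}\cdot[X_g,Y_g]$. At a point of $R_{g-1}\times T^2$ the
differential of $\mu_{g-1}$ is onto, so every first order variation of
$(X_g,Y_g)$ extends to a tangent vector of $R_g$. Moreover, the lower left
entry is a coordinate projection $G=S^3\subset\CC^2\to\CC$, which is a
submersion along its zero set $T$. Thus $Z$, suitably oriented, is Poincar\'e
dual to $u^2$. Since $Z$ is connected, this orientation is the product of the
complex orientation of $\PP_{g-1}$ and some orientation of $T^2$.

By \eqref{model}, $u$ restricts on $Z$ to the class $u$ of $\PP_{g-1}$. To
restrict $\alpha$, pinch the loop which separates the last handle of $C$ from
the others. This gives a map $C\to C'\vee C''$ onto a wedge of surfaces of
genera $g-1$ and $1$, which sends $[C]$ to $[C']+[C'']$. We give $C'$ any
complex structure compatible with its orientation. The representations in
$R_{g-1}\times T^2$ factor through $\pi_1(C'\vee C'')$. By \eqref{flat}, the
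bundle $\End\V$ on $Z\times C$ is therefore pulled back from the
corresponding family $W$ of flat bundles on $Z\times(C'\vee C'')$, and
$$\alpha|_Z=\tfrac12\,c_2(W)/[C']+\tfrac12\,c_2(W)/[C''].$$
The first term is the class $\alpha$ of $\PP_{g-1}$, by \eqref{flat} in genus
$g-1$.

Over $C''$ the holonomy is diagonal, so $W$ splits according to the four
matrix entries:
$$W|_{Z\times C''}=\CC^2\oplus(L\otimes\mathcal P^{2})\oplus
(L\otimes\mathcal P^{2})^{-1}.$$
Here $\mathcal P$ is the Poincar\'e line bundle on $T^2\times C''$, trivial
over the base point of $C''$, whose holonomies over $(X_g,Y_g)$ are the lower
right entries of $X_g$ and $Y_g$. As usual,
$c_1(\mathcal P)=y_1\delta_1+y_2\delta_2$ for integral bases $y_1,y_2$ of
$H^1(T^2)$ and $\delta_1,\delta_2$ of $H^1(C'')$, with
$\int_{C''}\delta_1\delta_2=1$. Put $\theta=y_1y_2$, so that
$c_1(\mathcal P)^2=-2\theta\,\delta_1\delta_2$ and $\int_{T^2}\theta=\pm1$.
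The second term is then
$$-\tfrac12\big(u+2c_1(\mathcal P)\big)^2/[C'']=4\theta.$$

Using \eqref{push} in genera $g$ and $g-1$, we conclude that
\[
2I_g(n+1)=\int_{\PP_g}e^{\alpha}u^{2n+3}
=\int_{\PP_{g-1}\times T^2}e^{\alpha+4\theta}\,u^{2n+1}
=\pm4\cdot2I_{g-1}(n).\qedhere
\]
\end{proof}

\begin{lemma}\label{hecke}
For $g\geq2$ we have $(\alpha+u)^{3g-2}=0$ on $\PP_g$.
\end{lemma}

\begin{proof}
Define a rank $2$ bundle $\E$ on $\PP_g\times C$ by the elementary
modification
$$0\to\E\to\V\to Q\boxtimes\mathcal O_p\to0.$$
Each member $E$ of this family has trivial determinant, and is a subsheaf of
a stable bundle of slope $\frac12$. Its line subbundles thus have degree at
most $0$, so $E$ is semistable. We obtain a morphism
$f:\PP_g\to\mathcal S_g$.

Let $s=c_1(S)$ and $q=c_1(Q)$, so that $u=q-s$ and
$c_1(\V)\,\omega=(s+q)\,\omega$. The exact sequence gives
$$c_1(\E)=c_1(\V)-\omega,\qquad \ch_2(\E)=\ch_2(\V)-q\,\omega.$$
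For any rank $2$ bundle, $c_2(\End)=c_1^2-4\ch_2$. Therefore
$$c_1(\E)^2-4\ch_2(\E)=c_2(\End\V)-2(s+q)\,\omega+4q\,\omega
=c_2(\End\V)+2u\,\omega.$$
The line bundle $\det\E$ is trivial on each copy of $C$, hence is pulled back
from $\PP_g$, and $c_1(\E)^2/[C]=0$. Taking coefficients of $\omega$, we find
$$\alpha+u=-2\ch_2(\E)/[C]=2f^{\star}c_1(\Theta).$$
The last equality is Grothendieck--Riemann--Roch applied to \eqref{theta},
because $\ch(F)\,\mathrm{td}(C)=1$. Since $\mathcal S_g$ has dimension
$3g-3$, the class $c_1(\Theta)^{3g-2}$ is zero.
\end{proof}

\end{document}
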